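\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\pr{\mathbb P}
\newcommand\Erw{\mathbb E}
\newcommand\Po{\mathrm{Po}}
\newcommand\eul{\mathrm e}
\newcommand\eps{\varepsilon}
\newcommand\G{\mathbf G}
\newcommand\cN{\mathcal N}
\newcommand\cG{\mathcal G}
\newcommand\dd{\,\mathrm d}

\begin{document}

\title{Local limit theorems and large deviations for the $k$-core, down to the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic point probabilities of the order, the size and the Warning Propagation parameters of the $k$-core of the Erd\H os--R\'enyi graph, on a range that includes the critical window as well as deviations of linear order. They were previously known for a fixed supercritical average degree and deviations of order $\sqrt n$. For the order and size we also determine the exponential rate throughout the interior of the feasible region, and we give the rate of the probability of an empty core in closed form. The proofs rest on counting mantles.
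\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $k$-core problem}
Fix $k\ge3$. Repeatedly deleting vertices of degree below $k$ from a graph leaves its \emph{$k$-core}, and the deleted part is the \emph{mantle}. Let $\G$ be a uniformly random graph with $n$ vertices and $m$ edges, put $d=2m/n$, and let $X,Y$ be the numbers of vertices and edges of its $k$-core.

Pittel, Spencer and Wormald~\cite{PSW} located the average degree $d_k$ at which a core appears. Janson and Luczak~\cite{JL2} proved that $(X,Y)$ is asymptotically normal above the threshold. They also showed that the transition occupies the window $d=d_k+O(n^{-1/2})$, where a non-empty core has non-Gaussian fluctuations of order $n^{3/4}$. Dembo and Montanari~\cite{DM} analysed the corresponding window for the $2$-core of a hypergraph, and a short proof of the normality of $X$ for sufficiently large degrees was given in~\cite{AEKP}.

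To our knowledge, the strongest result on point probabilities is the local limit theorem of Coja-Oghlan, Cooley, Kang and Skubch~\cite{Forge}. It covers $X$, $Y$ and two parameters of the mantle, provided that $d>d_k$ is fixed and that all four lie within $O(\sqrt n)$ of their typical values. The present paper removes both restrictions.

\subsection{A local limit theorem}
Write $\pi_i(t)$, $\pi_{\le i}(t)$, $\pi_{\ge i}(t)$ for the probabilities that $\Po(t)$ is equal to, at most, or at least $i$, and $\Po_{\le i}(t)$, $\Po_{\ge i}(t)$ for the conditioned laws. Let $E_i(t)=\eul^t\pi_{\le i}(t)$ and $\chi(t)=t/2+t^2/4$. For $b,\gamma\ge0$ set
\[
\varphi(b)=\sup_{a>b}\frac{\pi_{\ge k-1}(a)-\pi_{\ge k-1}(b)}{a-b},\qquad
\beta(b,\gamma)=\frac{\gamma\pi_{k-2}(b)}{\pi_{\le k-2}(b)},\qquad
\eta(b,\gamma)=1-\frac{\gamma\varphi(b)}{\pi_{\le k-2}(b)}.
\]
Then $\eta\le1-\beta$, with equality if $b\ge k-2$. The threshold is $d_k=1/\varphi(0)$, and the supremum defining $\varphi(0)$ is attained at a point $\lambda_k>k-2$.

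Given integers $x,y$, let $T=m-y$ and
\[
\xi=x/n,\qquad s=1-\xi,\qquad \upsilon=y/n,\qquad \tau=T/n.
\]
If $2y>kx>0$, define $\lambda$ by $\Erw[\Po_{\ge k}(\lambda)]=2y/x$ and let $\sigma_1^2$ be the variance of this law. The core will contribute through
\begin{align*}
J&=\xi\ln\xi+s\ln s-\xi\ln\bigl(\eul^\lambda\pi_{\ge k}(\lambda)\bigr)-\upsilon\ln\frac{2\upsilon}{\eul\lambda^2}-\frac d2\ln\frac d\eul,\\
K&=\frac{\sqrt d}{\xi\sigma_1\sqrt s}\exp\Bigl(\chi(d)-\chi\Bigl(\frac{\lambda\pi_{\ge k-2}(\lambda)}{\pi_{\ge k-1}(\lambda)}\Bigr)\Bigr).
\end{align*}
The mantle is described by two numbers $0<b<\delta$ such that, with $p=b/\delta$,
\begin{equation}\label{eqStat}
1-p=s\,\frac{E_{k-2}(b)}{E_{k-1}(b)},\qquad \tau=\frac{\delta(1-p^2)}2 .
\end{equation}
For such a pair we put $\beta=\beta(b,\delta-b)$, $V=(1-p)(p-\xi)/s$ and
\begin{equation}\label{eqPhi}
\Phi=s\ln E_{k-1}(b)+\frac{\delta(1-p)^2}2-\tau\ln\delta,\qquad
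\Xi^2=\tau-\frac{\delta(1+p^2)}2(\beta-\delta V).
\end{equation}
All parameters other than $k$ may depend on $n$.

\begin{theorem}\label{ThmTwo}
Suppose that \eqref{eqStat} holds, that $\lambda,b,\delta-b=\Theta(1)$ and that $n\,\eta(b,\delta-b)^3/\ln n\to+\infty$. Then $\Xi^2$ is positive and bounded away from $0$, and
\[
\pr[X=x,Y=y]\sim\frac{(1-\beta)K\,\eul^{\chi(b+\beta)-\chi(\delta)}}{2\pi n\,\Xi}\,\exp\bigl(-n(J-\Phi)\bigr).
\]
\end{theorem}

The theorem applies on an open set of triples $(\xi,\upsilon,d)$, and it does not assume $d>d_k$. It simplifies near the likely values of $(X,Y)$. For $\lambda\ge\lambda_k$ define the \emph{typical point}
\[
\hat p=\pi_{\ge k-1}(\lambda),\qquad \hat\xi=\pi_{\ge k}(\lambda),\qquad \hat\upsilon=\lambda\hat p/2,\qquad \hat d=\lambda/\hat p.
\]
At this point \eqref{eqStat} is solved by $(b,\delta)=(\lambda,\hat d)$, and we denote the resulting values by $\hat s,\hat\beta,\hat\Xi$. Let
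\[
Q_\lambda(\rho,u)=\frac{\hat\xi\rho^2}{\hat s}-\frac{\lambda\hat p\,(u+\rho)^2}{2(1+\hat p^2)}
+\frac{\lambda^2(1+\hat p^2)}{2\hat\Xi^2}\Bigl(\frac{u+\rho}{1+\hat p^2}-\frac{(\hat p-\hat\xi)\rho}{\hat p\hat s}\Bigr)^2 .
\]

\begin{corollary}\label{CorGauss}
The form $Q_\lambda$ is positive definite for $\lambda\ge\lambda_k$. Let $\lambda$ be determined by $x,y$ as above, and put $\rho=\ln(\xi/\hat\xi)$ and $u=\ln(d/\hat d)$. If $\lambda=O(1)$, $n(\lambda-\lambda_k)^3/\ln n\to+\infty$ and $|\rho|+|u|=o(n^{-1/3})$, then
\begin{equation}\label{eqGauss}
\pr[X=x,Y=y]\sim\frac{(1-\hat\beta)\sqrt{\det Q_\lambda}}{\pi n\,\hat\xi^2\sigma_1^2}\exp\Bigl(-\frac n2Q_\lambda(\rho,u)\Bigr).
\end{equation}
If $d=O(1)$ and $\sqrt n(d-d_k)$ is bounded below, such pairs $(x,y)$ carry all but $o(1)$ of the probability that the core is non-empty.
\end{corollary}

Thus one formula serves in the supercritical phase, the barely supercritical phase and the critical window. In the window, write $d=d_k+\theta n^{-1/2}$, $\lambda=\lambda_k+zn^{-1/4}$ and $\rho=rn^{-1/2}$, where $\theta,r=O(1)$ and $z=\Theta(1)$, and let $c_k=1-(k-2)/\lambda_k$. Then \eqref{eqGauss} becomes
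\begin{equation}\label{eqWindow}
\pr[X=x,Y=y]\sim\frac{c_kz\sqrt{\det Q_{\lambda_k}}}{\pi\hat\xi^2\sigma_1^2\,n^{5/4}}
\exp\Bigl(-\frac12Q_{\lambda_k}\Bigl(r,\frac\theta{d_k}-\frac{c_kz^2}{2\lambda_k}\Bigr)\Bigr).
\end{equation}
The limit law in~\cite{JL2} is supported on a half-line. Formula \eqref{eqWindow} is a local version of it that also resolves the fluctuations of order $\sqrt n$ in the second direction.

\subsection{Large deviations}
When $\eta<0$ the exponent itself changes. Call a continuous, piecewise smooth function $a:[0,S]\to[0,\infty)$ with $S>0$ and $a'\ge1$ a \emph{profile}, and let
\[
U(a)=\int_0^Sa(t)\dd t,\qquad \cG(a)=E_{k-1}(a(S))+\int_0^S\eul^{S-t}\frac{a(t)^{k-1}}{(k-1)!}\dd t,
\]
\begin{equation}\label{eqVar}
\Phi^*(\xi,\tau)=\inf_{S,a}\Bigl\{(1-\xi)\ln\cG(a)+\xi S+\tau\ln\frac\tau{\eul U(a)}\Bigr\}.
\end{equation}

\begin{theorem}\label{ThmLD}
\begin{enumerate}[(i)]
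\item Suppose that $\xi,\upsilon,\tau$ converge to limits satisfying $0<\xi<1$, $2\upsilon>k\xi$ and $0<\tau<(k-1)(1-\xi)$. Then $n^{-1}\ln\pr[X=x,Y=y]$ converges to the value of $\Phi^*(\xi,\tau)-J$ at the limit.
\item Suppose that $2m/n\to d\in(d_k,2k-2)$. There are $a>\lambda_k$ and $\delta$ with
\[
\delta=a+\frac{\pi_{\le k-2}(a)}{\pi_{k-2}(a)},\qquad d=\delta-\frac{(a-\lambda_k)(a+\lambda_k-2k+4)}\delta,
\]
and for any such pair
\[
\frac1n\ln\pr[X=0]\to\delta-d+\ln\bigl(\delta\pi_{k-2}(a)\bigr)+\frac d2\ln\frac d\delta .
\]
\end{enumerate}
\end{theorem}

Every graph satisfies $2y\ge kx$ and $0\le T\le(k-1)(n-x)$, so (i) covers the whole interior of the feasible region. An explicit minimiser for \eqref{eqVar} is given in Section~\ref{SecRate}. Part (ii) amounts to the exponential growth rate of the number of $(k-1)$-degenerate graphs of a given density.

As a numerical check, the rate in (ii) behaves like $-(d-d_k)^2/(8\sigma^2)$ as $d\downarrow d_k$, where $\sigma^2=d_k^2(d_k-\lambda_k)/(4\lambda_k)-d_k/2$. For $k=3,4$ this gives $\sigma^2\approx0.763$ and $0.885$, the values reported in~\cite{JL2} for the normalised variance of the time at which the core appears.

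\subsection{Warning Propagation}
We recall the parameters studied in~\cite{Forge}. Each ordered pair $(v,w)$ of adjacent vertices of a graph $G$ carries a message, initially $1$. In every round the message from $v$ to $w$ is reset to $1$ if at least $k-1$ neighbours other than $w$ sent $1$ to $v$, and to $0$ otherwise. The messages decrease to a limit.

Let $\cN_0,\cN_\star,\cN_1$ be the sets of vertices that in the limit receive at most $k-2$, exactly $k-1$, and at least $k$ ones, and let $n_0(G),n_\star(G),n_1(G)$ be their sizes. Let $m_{ij}(G)$ count the pairs $(v,w)$ such that $v$ receives $i$ from $w$ and sends $j$. The set $\cN_1$ is the vertex set of the core, and the core has $m_{11}(G)/2$ edges~\cite[Lemma~3.1]{Mantle}. All these counts are determined by $n$, $m$ and $(n_\star,n_1,m_{10},m_{11})$.

Given values $n_\star$, $n_1=x$, $m_{10}$ and $m_{11}=2y$, put
\begin{gather*}
P=x+n_\star,\qquad n_0=n-P,\qquad h=m_{10}-(k-1)n_\star,\qquad j=T-m_{10},\\
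p=P/n,\qquad \nu_0=1-p,\qquad\nu_\star=p-\xi,\qquad \gamma=2j/n_0,\qquad\alpha=(k-1)\nu_\star/p.
\end{gather*}
In this setting $b$ is defined by $\Erw[\Po_{\le k-2}(b)]=h/n_0$. Let $\sigma_0^2$ be the variance of that law, and let $\beta=\beta(b,\gamma)$, $\eta=\eta(b,\gamma)$ and
\begin{align*}
\Psi&=s\ln s+\nu_\star\ln\frac{p^{k-1}}{(k-1)!\,\nu_\star}+\nu_0\ln\frac{E_{k-2}(b)}{\nu_0}+\frac hn\ln\frac pb+\frac jn\ln\frac{\eul\nu_0}\gamma,\\
\zeta&=\chi(\beta)-\chi(\gamma)-\frac{(k-2)\alpha}2-\frac{\nu_0b^2E_{k-4}(b)}{2pE_{k-2}(b)} .
\end{align*}
Our main result is the following.

\begin{theorem}\label{ThmFour}
Suppose that $\xi,\nu_\star,\nu_0,\lambda,b,\gamma=\Theta(1)$, and let $\mathcal E$ be the event that $\G$ has parameters $(n_\star,n_1,m_{10},m_{11})$. If $n\min\{1-\alpha,\eta\}^3\to+\infty$, then
\[
\pr[\mathcal E]\sim(1-\alpha)\sqrt{1-\beta}\;\frac{K\eul^\zeta}{(2\pi n)^2}\sqrt{\frac{2s}{\gamma\nu_0^3\nu_\star\sigma_0^2}}\;\exp\bigl(-n(J-\Psi)\bigr).
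\]
If instead $\min\{1-\alpha,\eta\}\le-\Omega(1)$, then $\pr[\mathcal E]\le\exp(-n(J-\Psi)-\Omega(n))$.
\end{theorem}

The main theorem of~\cite{Forge} treats an $O(\sqrt n)$-neighbourhood of one point for each fixed $d>d_k$. There $\alpha$, $\beta$ and $1-\eta$ tend to a common limit below $1$, so Theorem~\ref{ThmFour} applies. The second assertion shows that $\min\{1-\alpha,\eta\}=0$ is the true boundary for the exponent $J-\Psi$. We do not determine the subexponential factors beyond this boundary or within distance $O(n^{-1/3})$ of it.

\begin{corollary}\label{CorStar}
With the assumptions and notation of Theorem~\ref{ThmTwo}, there is $\sigma_\star^2=\Theta(n/(1-\beta))$ such that for integers $i=(p-\xi)n+O(\sigma_\star)$,
\[
\pr[n_\star(\G)=i\mid X=x,Y=y]\sim(2\pi\sigma_\star^2)^{-1/2}\exp\bigl(-(i-(p-\xi)n)^2/(2\sigma_\star^2)\bigr).
\]
\end{corollary}

In the critical window $\sigma_\star=\Theta(n^{5/8})$. So a third scale of fluctuations lies between $n^{1/2}$ and $n^{3/4}$.

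\subsection{Techniques, outline and further related work}
We count cores and mantles separately, as Pittel and Wormald~\cite{PW2} did for the $2$-core of a connected graph. The partition into $\cN_0,\cN_\star,\cN_1$ comes from~\cite{Mantle,Forge}. So does the insight that two kinds of cycles obstruct a candidate partition, which explains our factors $1-\alpha$ and $\sqrt{1-\beta}$.

Close to the threshold these factors tend to zero, and the method of moments used in~\cite{Forge} no longer suffices. We obtain the first factor from a ballot theorem, through the exploration of Scalia-Tomba~\cite{ST} (see also~\cite{JLTV}). For the second we combine Harris' inequality with a new variance estimate for the continuous-time peeling process of Janson and Luczak~\cite{JL1}. To pass from four parameters to two we use path switching in the manner of Karlin and McGregor~\cite{KM}, together with a non-asymptotic upper bound on the number of mantles. That bound turns out to be tight on the exponential scale, which gives Theorem~\ref{ThmLD}. Large deviations were previously studied for the giant component~\cite{OC} and for bootstrap percolation~\cite{AK,TGL}.

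Section~\ref{SecMantle} contains the exact counting statements. Section~\ref{SecStrategy} reduces the theorems to three propositions, which are proved in Sections~\ref{SecSuccess}--\ref{SecRate}. Corollary~\ref{CorGauss} is proved in Section~\ref{SecGauss}.

\subsection{Notation and preliminaries}
Asymptotic statements refer to arbitrary sequences satisfying the hypotheses, and are therefore uniform. A quantity is \emph{negligible} if it is $O(n^{-C})$ for every $C$. Since $\varphi(b)$ is the supremum of the averages of $\pi_{k-2}$ over the intervals $[b,b+t]$, the function $\varphi$ is Lipschitz and $\eta$ is locally Lipschitz.

We freely use Chernoff bounds, the local limit theorem for sums of independent lattice variables, and Harris' inequality~\cite{Harris}: two increasing, or two decreasing, events in a product space are positively correlated. Stirling's formula gives, for $j=\Theta(N)$,
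\begin{equation}\label{eqStir}
\binom{\binom N2}j\sim\frac{N^{2j}}{2^jj!}\,\eul^{-\chi(2j/N)}.
\end{equation}
We also need three known results.

\begin{theorem}[Pittel and Wormald~\cite{PW}]\label{ThmPW}
If $x\to\infty$ and $\lambda=\Theta(1)$, the number of graphs on $[x]$ with $y$ edges and minimum degree at least $k$ is asymptotic to
\[
\frac{(2y-1)!!\,(\eul^\lambda\pi_{\ge k}(\lambda))^x}{\lambda^{2y}\sqrt{2\pi x\sigma_1^2}}\exp\Bigl(-\chi\Bigl(\frac{\lambda\pi_{\ge k-2}(\lambda)}{\pi_{\ge k-1}(\lambda)}\Bigr)\Bigr).
\]
\end{theorem}

\begin{theorem}[Britikov~\cite{Britikov}]\label{ThmForest}
If $\beta=2j/N=\Omega(1)$ and $N(1-\beta)^3\to+\infty$, there are $(1+o(1))N^{2j}\sqrt{1-\beta}/(2^jj!)$ forests on $[N]$ with $j$ edges. Equivalently, a uniform graph on $[N]$ with $j$ edges is a forest with probability $(1+o(1))\sqrt{1-\beta}\,\eul^{\chi(\beta)}$.
\end{theorem}

\begin{theorem}[Daniels~\cite{Daniels}]\label{ThmBallot}
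Let $Z_{(1)}\le\dots\le Z_{(N)}$ be the order statistics of $N$ independent uniform points of $[0,1]$. For $0\le\theta\le1/N$ we have $\pr[Z_{(i)}>\theta i\text{ for all }i]=1-N\theta$.
\end{theorem}

\section{Counting mantles}\label{SecMantle}

Call a multigraph on $[n]$ \emph{$x$-peelable} if for every non-empty set of its edges some vertex outside $[x]$ has degree between $1$ and $k-1$ in that set. Let $M(x,T)$ be the number of simple $x$-peelable graphs with $T$ edges. The core of a graph has vertex set $[x]$ if and only if $[x]$ induces minimum degree at least $k$ and the other edges form an $x$-peelable graph. Hence Theorem~\ref{ThmPW} and \eqref{eqStir} yield, for $\xi,s,\lambda,d=\Theta(1)$,
\begin{equation}\label{eqCore}
\pr[X=x,Y=y]=w(x,y)M(x,T),\qquad w(x,y)\sim\frac{K\eul^{-nJ}}{n^T\sqrt{2\pi n}}.
\end{equation}
Here $w(x,y)$ is the number of possible cores in $[n]$ divided by $\binom{\binom n2}m$.

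\begin{lemma}\label{LemStructure}
A partition $(V_0,V_\star,V_1)$ of the vertices of $G$ equals $(\cN_0,\cN_\star,\cN_1)$ if and only if the following hold.
\begin{enumerate}[(i)]
\item $G[V_1]$ has minimum degree at least $k$.
\item The other edges of $G[V_1\cup V_\star]$ have an acyclic orientation with in-degrees $0$ on $V_1$ and $k-1$ on $V_\star$.
\item Each $v\in V_0$ has $h_v\le k-2$ neighbours outside $V_0$, and no non-empty subgraph of $G[V_0]$ gives each of its vertices $v$ degree at least $k-h_v$.
\end{enumerate}
In this case the orientation is unique, $m_{00}=2e(V_0)$ and $m_{10}=(k-1)|V_\star|+\sum_vh_v$.
\end{lemma}

\begin{proof}
Start from the vertex set $V_1$ of the core and, as long as possible, add a vertex with at least $k-1$ neighbours in the current set. Call these neighbours its parents. Let $V_\star$ consist of the added vertices and $V_0$ of the rest. A vertex with $k$ or more parents would, together with its ancestors and $V_1$, span a graph of minimum degree at least $k$, which is impossible. This gives (ii). The same argument, applied to a subgraph violating (iii), its neighbours in $V_\star$ and their ancestors, gives (iii).

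Conversely, under (i)--(iii) we can peel $V_0$ and then $V_\star$, the latter in reverse topological order. So $V_1$ is the core and $V_1\cup V_\star$ is its closure under the above rule. Thus exactly one partition satisfies (i)--(iii). The orientation is unique because two orientations with equal in-degrees differ on a union of directed cycles.

For this partition $V_1=\cN_1$. By induction each vertex of $V_\star$ receives $1$ from its parents, so $V_\star\subset\cN_\star$. Note that a vertex of $\cN_\star$ answers every message with the opposite one. Suppose that $V_0\cap\cN_\star\ne\emptyset$. In the digraph of $1$-messages on this set take a strong component $C$ that no arc enters. Since $\cN_0$ sends only zeros, each $v\in C$ has at least $k-1-h_v\ge1$ in-neighbours in $C$. It also has an out-neighbour in $C$, which is not an in-neighbour. So $G[C]$ violates (iii). Hence $V_0=\cN_0$. Finally, edges inside $V_0$ carry two zeros, edges inside $V_1$ carry two ones, and all other edges carry one of each.
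\end{proof}

Let $A(x,P)$ be the number of ways to give each vertex of $[P]\setminus[x]$ a set of $k-1$ parents in $[P]$ without creating a directed cycle (of any length, including $1$ and $2$). Let $B(P,h)$ be the number of ways to place $h$ edges between $[P]$ and the other $n_0$ vertices so that each of the latter gets at most $k-2$. Choose such a placement and a graph with $j$ edges on those $n_0$ vertices uniformly, and let $R(P,h,j)$ be the probability that (iii) holds. By Lemma~\ref{LemStructure} the number of mantles with parameters $P,j$ is
\begin{equation}\label{eqProduct}
M(x,T;P,j)=\binom{n-x}{P-x}A(x,P)B(P,h)\binom{\binom{n_0}2}jR(P,h,j),\qquad h+j=T-(k-1)(P-x),
\end{equation}
and $\pr[\mathcal E]=w(x,y)M(x,T;P,j)$. We write $M(x,T;P)=\sum_jM(x,T;P,j)$.

\begin{lemma}\label{LemUpper}
For every profile $a$ and all $n,x,T$ we have $M(x,T)\le T!\,U(a)^{-T}\cG(a)^{n-x}\eul^{xS}$.
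\end{lemma}

\begin{proof}
For $v\in[x]$ let $g_{v,i}(t)=t^i$. For $v\notin[x]$ let $g_{v,i}(t)=a(t)^i$ if $i<k$, and $g_{v,i}(t)=i\int_0^tg_{v,i-1}$ if $i\ge k$. In all cases $g_{v,i}'\ge ig_{v,i-1}$. Moreover $\sum_ig_{v,i}(S)/i!$ equals $\eul^S$ for $v\in[x]$ and $\cG(a)$ otherwise.

For a degree sequence $\mathbf d$ with sum $2T$ put $g_{\mathbf d}=\prod_vg_{v,d_v}$, and let $N(\mathbf d)$ count the pairings of half-edges that give an $x$-peelable multigraph. With $U_t=\int_0^ta$ we claim that
\[
g_{\mathbf d}(t)\ge N(\mathbf d)\,U_t^T/T!\,.
\]
This is clear if $T=0$ or $N(\mathbf d)=0$. Otherwise pick $w\notin[x]$ with $1\le d_w<k$ and let $\mathbf c=\mathbf d-\mathbf e_w$. Considering the partner of one half-edge at $w$ gives $N(\mathbf d)\le\sum_vc_vN(\mathbf c-\mathbf e_v)$. By induction on $T$,
\[
g_{\mathbf c}'(t)\ge\sum_vc_v\,g_{\mathbf c-\mathbf e_v}(t)\ge N(\mathbf d)\frac{U_t^{T-1}}{(T-1)!}.
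\]
As $a$ is increasing, $g_{\mathbf d}(t)=a(t)g_{\mathbf c}(t)\ge\int_0^tag_{\mathbf c}'$, and the claim follows. Now insert it, with $t=S$, into $M(x,T)\le\sum_{\mathbf d}N(\mathbf d)/\prod_vd_v!$.
\end{proof}

\section{Proof strategy}\label{SecStrategy}

The only difficult factors in \eqref{eqProduct} are $A$ and $R$.

\begin{proposition}\label{PropSuccess}
In the notation of Theorem~\ref{ThmFour}, suppose that $\xi,\nu_\star,\nu_0,b,\gamma=\Theta(1)$.
\begin{enumerate}[(i)]
\item The ratio $A(x,P)/\binom P{k-1}^{n_\star}$ is asymptotic to $1-\alpha$ if $n(1-\alpha)^3\to+\infty$, and is $\eul^{-\Omega(n)}$ if $\alpha\ge1+\Omega(1)$.
\item $R(P,h,j)$ is asymptotic to $\sqrt{1-\beta}\,\eul^{\chi(\beta)}$ if $n\eta^3\to+\infty$, and is $\eul^{-\Omega(n)}$ if $\eta\le-\Omega(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{ThmFour}]
From $\binom Pi=\frac{P^i}{i!}\bigl(1-\frac{i(i-1)}{2P}+O(P^{-2})\bigr)$ we get
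\begin{equation}\label{eqExpand}
\begin{split}
\binom P{k-1}^{n_\star}&\sim\Bigl(\frac{P^{k-1}}{(k-1)!}\Bigr)^{n_\star}\eul^{-(k-2)\alpha/2},\\
\Bigl(\sum_{i\le k-2}\binom Pi\frac{b^i}{P^i}\Bigr)^{n_0}&\sim E_{k-2}(b)^{n_0}\exp\Bigl(-\frac{\nu_0b^2E_{k-4}(b)}{2pE_{k-2}(b)}\Bigr).
\end{split}
\end{equation}
Let $H_1,\dots,H_{n_0}$ be independent with
\begin{equation}\label{eqH}
\pr[H_v=i]\propto\binom Pi(b/P)^i\qquad(0\le i\le k-2).
\end{equation}
Then $B(P,h)$ is the product of $(P/b)^h$, the left side of the second line of \eqref{eqExpand}, and $\pr[\sum H_v=h]$. The sum has mean $h+O(1)$, so this probability is asymptotic to $(2\pi n_0\sigma_0^2)^{-1/2}$. Substitute these estimates, \eqref{eqStir} and Proposition~\ref{PropSuccess} into \eqref{eqProduct}, apply Stirling's formula to $j!$ and $\binom{n-x}{P-x}$, and multiply by $w(x,y)$.
\end{proof}

The next step is to sum over $P$ and $j$.

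\begin{proposition}\label{PropSum}
With the assumptions and notation of Theorem~\ref{ThmTwo}, we have $\Xi^2=\Theta(1)$ and
\[
M(x,T)\sim\frac{(1-\beta)\eul^{\chi(b+\beta)-\chi(\delta)}}{\sqrt{2\pi n}\,\Xi}\,n^T\eul^{n\Phi}.
\]
Moreover, for some $\sigma_\star^2=\Theta(n/(1-\beta))$ and all $P=pn+O(\sigma_\star)$, the ratio $M(x,T;P)/M(x,T)$ is asymptotic to the density at $P$ of the normal law with mean $pn$ and variance $\sigma_\star^2$.
\end{proposition}

Together with \eqref{eqCore} this gives Theorem~\ref{ThmTwo} and Corollary~\ref{CorStar}. Finally we show that Lemma~\ref{LemUpper} is tight.

\begin{proposition}\label{PropRate}
If $x/n\to\xi\in[0,1)$ and $T/n\to\tau\in(0,(k-1)(1-\xi))$, then $M(x,T)=n^T\exp(n\Phi^*(\xi,\tau)+o(n))$. For $d_k<d<2k-2$ the equations in Theorem~\ref{ThmLD}(ii) have a solution with $a>\lambda_k$, and each such solution satisfies $\Phi^*(0,d/2)=\delta+\ln(\delta\pi_{k-2}(a))-\frac d2\ln(\eul\delta)$.
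\end{proposition}

Theorem~\ref{ThmLD} follows from this, \eqref{eqCore} and $\pr[X=0]=M(0,m)/\binom{\binom n2}m$.

\section{Proof of Proposition~\ref{PropSuccess}}\label{SecSuccess}

\subsection{The vertices of $\cN_\star$}
Let each of the $N=P-x$ vertices of $[P]\setminus[x]$ choose a uniform $(k-1)$-set of parents. Call a vertex active if it lies in $[x]$ or all its parents have been explored, and explore active vertices one at a time. All of $[P]$ gets explored if and only if there is no directed cycle. Given the past, the parent sets of the inactive vertices are independent and uniform among the sets not contained in the explored set. So until the exploration ends, the activation times behave like independent variables $U_1,\dots,U_N$ with $\pr[U_v\le t]=\binom t{k-1}/\binom P{k-1}$. Therefore
\begin{equation}\label{eqExplore}
A(x,P)\Big/\binom P{k-1}^N=\pr\bigl[x+|\{v:U_v\le t\}|>t\text{ for all integers }0\le t<P\bigr].
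\end{equation}
Let $g(i)=\pr[U_v>P-i]$. In the notation of Theorem~\ref{ThmBallot}, the right side equals $\pr[Z_{(i)}>g(i)\text{ for all }i\le N]$. Now $g(i)$ is the probability that a random $(k-1)$-set meets a given $i$-set. With $\theta=(k-1)/P$, Bonferroni's inequalities give
\[
\theta i(1-\theta i)\le g(i)\le\theta i .
\]
Since $N\theta=\alpha$, the case $\alpha\ge1+\Omega(1)$ follows from a Chernoff bound at $i=\lfloor cn\rfloor$ for a small constant $c$.

Suppose that $\eps=1-\alpha$ satisfies $n\eps^3\to+\infty$. By Theorem~\ref{ThmBallot} the probability is at least $\eps$. For the upper bound fix $c\in(0,1/2)$ and let $\theta'=\theta(1-c\eps)$. Let $\mathcal A$ be the event that $Z_{(i)}>\theta'i$ whenever $\theta i\le c\eps$, and $\mathcal A'$ the same event for the remaining indices. Our event implies $\mathcal A$. Harris' inequality and Theorem~\ref{ThmBallot} give
\[
\pr[\mathcal A]\,\pr[\mathcal A']\le1-N\theta'\le(1+c)\eps .
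\]
If $\mathcal A'$ fails, then $|\{v:Z_v\le u\}|/(Nu)\ge1/\alpha\ge1+\eps$ for some $u\in[c\eps/2,1]$. As $u$ decreases this ratio is a martingale with mean $1$ and variance at most $1/(Nu)$. Doob's inequality gives $\pr[\mathcal A']\ge1-2/(cN\eps^3)\to1$. As $c$ is arbitrary, (i) follows.

\subsection{A peeling estimate}
Give each of $N$ vertices a threshold $r_v\in\{2,\dots,k\}$, and call a subgraph \emph{stable} if each of its vertices $v$ has degree at least $r_v$ in it. For $\gamma=\Theta(1)$ let
\[
f(u)=\frac1N\sum_v\pi_{\ge r_v-1}(\gamma u).
\]
Let $\G^*(\gamma)$ be the multigraph obtained by drawing independent $\Po(\gamma)$ degrees, conditioning on an even sum, and pairing the half-edges uniformly.

\begin{lemma}\label{LemPeel}
Suppose that $f(u)\le(1-\eta)u$ on $[0,1]$, where $N\eta^3\to+\infty$. Then with probability $1-o(1)$ no stable subgraph of $\G^*(\gamma)$ has a vertex of degree three or more.
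\end{lemma}

\begin{proof}
We run the process of~\cite{JL1}. Half-edges have independent exponential lifetimes of mean one. A vertex $v$ and its half-edges are \emph{light} if fewer than $r_v$ of them are present, and \emph{heavy} otherwise. First remove a light half-edge. Whenever a present half-edge dies, pair it with the one last removed, and then remove another light half-edge. Stop when there is none to remove. No edge produced in this way lies in a stable subgraph.

Let $L(t)$ be the number of light half-edges present at time $t$, with $L=-1$ at the stopping time. Let $D_v(t)$ count the half-edges of $v$, removed or not, whose lifetime exceeds $t$. While the process runs, $v$ is heavy if and only if $D_v\ge r_v$. The process $L$ jumps by $-2$ at rate $L$, by $-1$ at rate $D_v$ for each $v$ with $D_v>r_v$, and by $r_v-2$ at rate $r_v$ for each $v$ with $D_v=r_v$. So its drift is $-2L+I$, where
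\[
I(t)=\sum_v\bigl(r_v(r_v-2)\mathbf 1\{D_v(t)=r_v\}-D_v(t)\mathbf 1\{D_v(t)>r_v\}\bigr).
\]
The key point is that heavy vertices with $D_v=2$ contribute neither to $I$ nor to the jumps of $L$.

Write $u=\eul^{-t}$ and $\ell(t)=N\gamma(1-f(u)/u)$. Without the parity conditioning the $D_v(t)$ are independent $\Po(\gamma u)$ variables. Then $I(t)$ has mean $\bar I(t)=N\gamma(u^2f'(u)-uf(u))=\eul^{-2t}\ell'(t)$ and variance $O(Nu^3)$, while $L(0)$ has mean $\ell(0)-1$ and variance $O(N)$. The conditioning at most doubles the expectation of a non-negative variable. Up to the stopping time,
\[
\Delta(t):=\eul^{2t}L(t)-\ell(t)=\Delta(0)+\int_0^t\eul^{2t'}\bigl(I(t')-\bar I(t')\bigr)\dd t'+\mathcal M(t)
\]
for a martingale $\mathcal M$ with $\mathcal M(0)=0$.

Let $\sigma$ be the first time at which $|\Delta|\ge\ell/2$. The process cannot stop before $\sigma$. Put $\eps=1-f'(0)\in[\eta,1]$, and take a constant $C\ge1$ with $|f(u)/u-f'(0)|\le Cu$. Before $\sigma$ we have $L=O(Nu^2(\eps+u))$. Also $\Erw\sum_vD_v\mathbf 1\{D_v\ge3\}=O(Nu^3)$. Hence
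\[
\Erw\,\mathcal M(t\wedge\sigma)^2=O\Bigl(\int_0^t\eul^{4t'}N\eul^{-2t'}(\eps+\eul^{-t'})\dd t'\Bigr)=O\bigl(N\eps/u^2+N/u\bigr).
\]
Furthermore $\Erw\int_0^t\eul^{2t'}|I-\bar I|\dd t'=O(\sqrt{N/u})$. By Doob's inequality,
\begin{equation}\label{eqDev}
\Erw\sup_{t'\le t\wedge\sigma}|\Delta(t')|=O\Bigl(\sqrt{N\eps/u^2+N/u}\Bigr).
\end{equation}

Let $t_1<t_2$ be the times corresponding to $u_1=\eps/(2C)$ and $u_2=\eps(N\eps^3)^{-2/5}$. At $t_1$ the bound \eqref{eqDev} is $O(\sqrt{N/\eps})=o(N\eta)$, whereas $\ell\ge N\gamma\eta$ always. So $\pr[\sigma\le t_1]\to0$. At $t_2$ the bound is $O(N\eps(N\eps^3)^{-1/10})=o(N\eps)$, whereas $\ell\ge N\gamma\eps/2$ after $t_1$. So $\pr[\sigma\le t_2]\to0$.

If the process is still running at time $t_2$, every vertex $v$ has degree at most $D_v(t_2)$ in every stable subgraph. The expected number of $v$ with $D_v(t_2)\ge3$ is $O(Nu_2^3)=O((N\eps^3)^{-1/5})=o(1)$.
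\end{proof}

\subsection{The vertices of $\cN_0$}
We now prove (ii). Take $N=n_0$ and $r_v=k-h_v$, so that $R$ is the probability that there is no non-empty stable subgraph. The $h_v$ are distributed as the variables \eqref{eqH} conditioned on an event of probability $\Theta(n^{-1/2})$. Except with negligible probability, their frequencies are therefore within $n^{-0.4}$ of those of $\Po_{\le k-2}(b)$. Fix such values. Uniformly on $[0,1]$,
\begin{equation}\label{eqf}
f(u)=\frac{\pi_{\ge k-1}(b+\gamma u)-\pi_{\ge k-1}(b)}{\pi_{\le k-2}(b)}+O(n^{-0.4}u)\le\bigl(1-\eta+O(n^{-0.4})\bigr)u .
\end{equation}
The last bound persists if $\gamma$ is changed by $O(n^{-0.4})$.

Suppose that $n\eta^3\to+\infty$, so that $n^{-0.4}=o(\eta)$. Let $\mathcal F$ be the event that the vertices of threshold two induce a forest. Let $\mathcal H$ be the event that all stable subgraphs have maximum degree at most two. Both events are decreasing, and $\mathcal F\cap\mathcal H$ is the event whose probability we seek.

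Up to negligible probability, the uniform graph with $j$ edges can be sandwiched between binomial random graphs $\G_-\subset\G_+$ with edge probabilities $(\gamma\pm n^{-0.4})/N$. In each of them, again up to negligible probability, the vertices of threshold two induce average degree $\beta+O(n^{-0.4})$. As $1-\beta\ge\eta$, Theorem~\ref{ThmForest} gives
\[
\pr[\G_\pm\in\mathcal F]\sim\sqrt{1-\beta}\,\eul^{\chi(\beta)}.
\]
The estimate for $\G_-$ is the required upper bound.

The multigraph $\G^*(\gamma+2n^{-0.4})$ is simple with probability $\Omega(1)$. Given that it is simple, and given its number of edges, it is uniform. With probability $1-o(1)$ it has more edges than $\G_+$. Hence Lemma~\ref{LemPeel} implies $\pr[\G_+\in\mathcal H]\to1$. By Harris' inequality, $\pr[\G_+\in\mathcal F\cap\mathcal H]\ge(1-o(1))\pr[\G_+\in\mathcal F]$, which is the required lower bound.

Suppose next that $\eta\le-\Omega(1)$. In the definition of $\varphi(b)$, every quotient with $a>b+\gamma$ is at most $\pi_{\le k-2}(b)/\gamma<\varphi(b)$. So the supremum may be restricted to $a\le b+\gamma$. The frequencies of the $h_v$ are accurate to any fixed precision with probability $1-\eul^{-\Omega(n)}$. As in \eqref{eqf}, we may thus assume that $f(u)\ge(1+3c)u$ for some $u\in[c,1]$ and a constant $c>0$.

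Run the process on $\G^*(\gamma)$ until time $t=-\ln u$. The following statements fail with probability $\eul^{-\Omega(n)}$. First, $\sum_vD_v(t)\mathbf 1\{D_v(t)\ge r_v\}\ge(1+2c)N\gamma u^2$. Second, if the process is still running then at most $(1+c)N\gamma u^2$ half-edges are present, because their number drops from $2i+1$ to $2i-1$ at rate at least $2i$. Hence the process stopped earlier with heavy vertices remaining, and these span a stable subgraph. Conditioning on a simple graph with $j$ edges costs only a factor $O(\sqrt n)$. \qed

\section{Proof of Proposition~\ref{PropSum}}\label{SecSum}

In this section $p=P/n$ is a variable, and $p_*$ denotes the value $b/\delta$ from \eqref{eqStat}. We write $\eta_*$ and $\eps$ for the values of $\eta$ and $1-\beta$ in Theorem~\ref{ThmTwo}. Thus $\eps\ge\eta_*$.

\subsection{The sum over $j$}
Let $\mu(b)=\Erw[\Po_{\le k-2}(b)]$ and define $z=z(p)$ by
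\begin{equation}\label{eqz}
\nu_0\mu(zp)+(k-1)\nu_\star+z\nu_0^2/2=\tau .
\end{equation}
Evaluate $\beta,\eta,\zeta,\sigma_0$ at $b=zp$ and $\gamma=z\nu_0$. Then $\nu_0\mu=\nu_0b-p\beta$, and so
\begin{equation}\label{eqab}
\tau=\frac{z(1-p^2)}2+p(\alpha-\beta),\qquad\frac\alpha\beta=\frac{\nu_\star\pi_{\le k-2}(b)}{\nu_0\pi_{k-1}(b)} .
\end{equation}
Thus \eqref{eqStat} says that $z(p_*)=\delta$ and that $\alpha=\beta$ at $p_*$. The derivative of the left side of \eqref{eqz} with respect to $\ln z$ is $\Sigma=\nu_0\sigma_0^2+z\nu_0^2/2=\Theta(1)$. So $z$ is smooth, with bounded derivatives, in a fixed neighbourhood of $p_*$.

Assume that $n\min\{1-\alpha,\eta\}^3\to+\infty$. As $j$ varies, $B(P,h)\binom{\binom{n_0}2}j$ is proportional to $\pr[\sum H_v=h]\,\pr[H'=j]$. Here the $H_v$ are as in \eqref{eqH}, and $H'$ is an independent binomial variable with $\binom{n_0}2$ trials and odds $z/n$. By \eqref{eqz}, the sum $H'+\sum H_v$ has mean $h+j+O(1)$, and its variance is $(1+o(1))n\Sigma$. The terms with $|j-z\nu_0^2n/2|>n^{0.6}$ form a negligible fraction of the total. For the others Proposition~\ref{PropSuccess} gives $R\sim\sqrt{1-\beta}\,\eul^{\chi(\beta)}$. The local limit theorem, \eqref{eqExpand} and $(1+z/n)^{\binom{n_0}2}\sim\exp(nz\nu_0^2/2-\chi(\gamma))$ now give
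\begin{equation}\label{eqMP}
M(x,T;P)\sim\frac{(1-\alpha)\sqrt{1-\beta}\,\eul^\zeta}{2\pi n}\sqrt{\frac s{\nu_0\nu_\star\Sigma}}\;n^T\eul^{nF(p)},
\end{equation}
where
\[
F(p)=s\ln s+\nu_\star\ln\frac{b^{k-1}}{(k-1)!\,\nu_\star}+\nu_0\ln\frac{E_{k-2}(b)}{\nu_0}+\frac{z\nu_0^2}2-\tau\ln z .
\]

\subsection{The central terms}
By \eqref{eqz} the last expression is stationary in $z$. With \eqref{eqab} this yields
\begin{equation}\label{eqFprime}
F(p_*)=\Phi,\qquad F'(p)=\alpha-\beta-\ln(\alpha/\beta).
\end{equation}
Hence $F''(p_*)=-\eps D$, where $D$ is the derivative of $\ln(\alpha/\beta)$ at $p_*$.

To compute $D$, let $\kappa=k-1-\mu\ge1$. At $p_*$ we have $k-1=p\beta/\nu_\star$, and so $\kappa+b=p\beta/V$. Further, $\sigma_0^2=b\mu'(b)=b-(b-\mu)\kappa$ gives $\Sigma=\tau-p\beta\kappa$. Differentiating \eqref{eqz} and \eqref{eqab} with respect to $p$ gives $\Sigma\,(\ln b)'=\tau/p-\kappa$ and $D=1/V-\kappa(\ln b)'$. Since $pb+\tau=\delta(1+p^2)/2$ and $\beta\kappa/(\kappa+b)=\beta-\delta V$, we obtain
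\begin{equation}\label{eqXi}
V\Sigma D=\tau-\frac{\beta\kappa(pb+\tau)}{\kappa+b}=\Xi^2=\frac{b\Sigma+(1-\beta)\kappa\tau}{\kappa+b}.
\end{equation}
In particular $\Xi^2$ and $D$ are positive and of order one whenever $\beta\le1$.

Choose a small constant $c>0$. For $|p-p_*|\le2c\eta_*$ we have $1-\alpha,1-\beta=\Theta(\eps)$ and $\eta\ge\eta_*/2$, so \eqref{eqMP} applies. In this range $(\alpha-\beta)/(p-p_*)$ lies between two positive constants. Therefore \eqref{eqFprime} gives
\begin{equation}\label{eqDecay}
F(p)\le\Phi-\Omega\bigl(\eps(p-p_*)^2\bigr).
\end{equation}
Let $\sigma_\star^2=n/(\eps D)$ and note that $\sigma_\star=o(n\eta_*)$. For $P=np_*+O(\sigma_\star)$ the prefactor in \eqref{eqMP} is asymptotically constant, and $nF(p)=n\Phi-(P-np_*)^2/(2\sigma_\star^2)+o(1)$. Let $P_\pm$ be the integers nearest to $n(p_*\pm c\eta_*)$. By \eqref{eqXi}, \eqref{eqDecay} and dominated convergence,
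\begin{equation}\label{eqCentral}
\sum_{P_-\le P\le P_+}M(x,T;P)\sim\frac{\eps\,\eul^\zeta}{\sqrt{2\pi n}\,\Xi}\,n^T\eul^{n\Phi},
\end{equation}
with $\zeta$ evaluated at $p_*$. There $\gamma=\delta-b$ and $\nu_0b^2E_{k-4}(b)/(pE_{k-2}(b))=b\gamma-b\beta-(k-2)\beta$. Hence $\zeta=\chi(b+\beta)-\chi(\delta)$.

\subsection{The tails}
It remains to show that the other values of $P$ do not matter. Formula \eqref{eqMP} need not hold for them, so we compare with mantles over a core of a different order. Let $\bar A(x,P)=A(x,P)/(P-x)!$.

\begin{lemma}\label{LemSwitch}
If $k\le x\le x'\le P'\le P$, then $\bar A(x,P)\bar A(x',P')\le\bar A(x,P')\bar A(x',P)$.
\end{lemma}

\begin{proof}
Start a rate one Poisson process at height $x$. Say that it exits at the first integer $t$ for which its height at time $\binom t{k-1}$ is at most $t$. The height is then exactly $t$. By \eqref{eqExplore}, it exits at $P$ with probability $\exp(-\binom P{k-1})\bar A(x,P)$.

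We may assume $x<x'$ and $P'<P$. Take independent processes started at $x$ and $x'$. If they exit at $P$ and $P'$ respectively, then the first is above the second at time $\binom{P'}{k-1}$, so they met earlier. Exchanging the paths after their first meeting preserves the joint law and exchanges the two exits.
\end{proof}

Let $x_\pm$ be the integer nearest to $P_\pm(1-\beta_\pm/(k-1))$, where $\beta_\pm$ is the value of $\beta$ at $P_\pm/n$. Let $T_\pm=T-(k-1)(x_\pm-x)$. Since $x=P(1-\alpha/(k-1))$ and $\alpha-\beta$ has the sign of $p-p_*$, we have $x_-\le x\le x_+$.

Replacing $(x,T)$ by $(x_\pm,T_\pm)$ does not change $h+j$ in \eqref{eqProduct}. Apart from a factor independent of $P$, it therefore changes $M(x,T;P)$ only through $\bar A(x,P)$. So Lemma~\ref{LemSwitch} gives
\[
\frac{M(x,T;P)}{M(x,T;P_\pm)}\le\frac{M(x_\pm,T_\pm;P)}{M(x_\pm,T_\pm;P_\pm)},
\]
with the upper signs for $P\ge P_+$ and the lower signs for $x\le P\le P_-$. Each of the two tails is thus at most
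\begin{equation}\label{eqTail}
M(x,T;P_\pm)\cdot\frac{M(x_\pm,T_\pm)}{M(x_\pm,T_\pm;P_\pm)} .
\end{equation}

The replacement also leaves $z,b,\beta,\eta$ at $P_\pm$ unchanged, and it makes $\alpha=\beta+O(1/n)$. Hence \eqref{eqMP} applies to the denominator in \eqref{eqTail}. By \eqref{eqab}, the pair $(b,z)$ solves \eqref{eqStat} for $(x_\pm,T_\pm)$ up to $O(1/n)$. Bound the numerator by Lemma~\ref{LemUpper} with $a(t)=b+t$ and $S=z-b$, for which $\cG(a)=\eul^SE_{k-1}(b)$ and $U(a)=z^2(1-p^2)/2$. For the parameters $(x_\pm,T_\pm)$, both exponents equal
\[
s\ln E_{k-1}(b)+z\nu_0^2/2-\tau\ln z+O(1/n).
\]
So the fraction in \eqref{eqTail} is at most $n^{O(1)}$. By \eqref{eqDecay}, the first factor is at most $n^T\exp(n\Phi-\Omega(n\eta_*^3))$. As $n\eta_*^3/\ln n\to\infty$, the tails are a negligible fraction of \eqref{eqCentral}. Both assertions of the proposition follow. \qed

\section{Proof of Proposition~\ref{PropRate}}\label{SecRate}

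Lemma~\ref{LemUpper} gives the upper bound. We construct a profile, and then enough mantles to match its bound.

\subsection{The optimal profile}
For $b\ge0$ define $b^+\ge k-2$ by $\pi_{k-2}(b^+)=\varphi(b)$. The function $\pi_{k-2}$ increases up to $k-2$ and decreases afterwards. So $b^+=b$ if $b\ge k-2$, and otherwise the supremum defining $\varphi(b)$ is attained at $b^+$. In particular $0^+=\lambda_k$.

Let $\Gamma(a)=a+\pi_{\le k-2}(a)/\pi_{k-2}(a)$. Since $\Gamma'(a)=(\Gamma(a)-a)(1-(k-2)/a)$, this function is strictly increasing on $[k-2,\infty)$. Moreover $\Gamma(a)=a+1+O(1/a)$ as $a\to\infty$, and $\Gamma(b^+)=b+\pi_{\le k-2}(b)/\varphi(b)$.

For $0\le b<\delta$ we define a profile with $a(0)=b$ and $a(S)=\delta$, together with a function $W(t)$.
\begin{description}
\item[Case 1: $\delta\le\Gamma(b^+)$] Let $a(t)=b+t$ and $W=(\delta-b)/\pi_{\le k-2}(b)$. This is the case $\eta(b,\delta-b)\ge0$.
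\item[Case 2: $\delta=\Gamma(a_2)$ with $a_2>b^+$] Let $a'=a/(k-2)$ while $a\in(b^+,a_2)$, and $a'=1$ otherwise. Let $W(t)=1/\pi_{k-2}(\bar a)$, where $\bar a$ is the point of $[b^+,a_2]$ nearest to $a(t)$.
\end{description}
In both cases $(\ln W)'=a'-1$. Hence $W\eul^{-a}/\delta=c\,\eul^{S-t}$, where $c=W(S)\eul^{-\delta}/\delta$. Put
\[
f_C=\frac{W\pi_{k-1}(a)}\delta,\qquad \xi=\frac b\delta-f_C(0),\qquad\tau=\frac{U(a)}\delta,
\]
\[
f_A(t)=\frac1\delta\int_0^t\bigl(1-W\pi_{k-2}(a)\bigr)a',\qquad f_B(t)=\xi+\int_0^tf_C .
\]

\begin{lemma}\label{LemOnto}
Every pair $(\xi_0,\tau_0)$ with $0\le\xi_0<1$ and $0<\tau_0<(k-1)(1-\xi_0)$ arises as $(\xi,\tau)$ from some $0\le b<\delta$. Moreover $\xi\ge0$, with equality if and only if $b=0$.
\end{lemma}

\begin{proof}
Let $p=b/\delta$ and $\alpha_0=W(0)\pi_{k-2}(b)$. We have $W(0)=\min\{(\delta-b)/\pi_{\le k-2}(b),1/\varphi(b)\}$, so $\alpha_0\in[0,1]$. The identity $\xi=p(1-\alpha_0/(k-1))$ gives the second assertion. Further,
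\begin{equation}\label{eqU}
2U(a)=\delta^2-b^2-(a_2-b^+)(a_2+b^+-2k+4),
\end{equation}
where the last product is omitted in Case 1. Thus $\xi,\tau$ are continuous in $(p,\delta)\in[0,1]\times(0,\infty)$. They satisfy $\xi=0$ at $p=0$, $\xi=1$ at $p=1$, and $\tau\le\delta/2$.

Now let $\delta\to\infty$ and compare $\tau$ with $(k-1)(1-\xi)=(k-1)(1-p)+p\alpha_0$. In Case 1 we have $b=b^+\ge\delta-1-o(1)$, and both are $\delta-b+o(1)$. In Case 2 we have $a_2=\delta-1+O(1/\delta)$ and $p\alpha_0=p+O(1/\delta)$, and both are $(k-2)(1-p)+1+o(1)$. These estimates are uniform in $p$.

For large $\delta_1$ consider, on $[0,1]\times[\tau_0,\delta_1]$, the functions
\[
\xi-\xi_0\qquad\text{and}\qquad\tau-\tau_0+(k-1)\frac{\delta-\tau_0}{\delta_1-\tau_0}(\xi-\xi_0).
\]
The first is non-positive at $p=0$ and positive at $p=1$. The second is negative at $\delta=\tau_0$ and positive at $\delta=\delta_1$. By the Poincar\'e--Miranda theorem they have a common zero.
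\end{proof}

The definition of $\varphi$ shows that $f_A\ge0$ in Case 1. In Case 2 it shows that $f_A\ge0$ until $a=b^+$, where $f_A$ vanishes. Then $f_A$ stays zero until $a=a_2$ and increases afterwards. In particular $f_A=0$ wherever $a'\ne1$. We claim that
\begin{equation}\label{eqFlow}
f_A+f_B+f_C=a/\delta,\qquad(af_A)'=2f_A+f_B-(k-2)f_C .
\end{equation}
The first identity holds at $t=0$, and its derivative holds because $f_C'=a'W\pi_{k-2}(a)/\delta-f_C$. It implies $(af_A)'=a'(2f_A+f_B-(k-2)f_C)$. This gives the second identity, since both sides vanish where $a'\ne1$.

Integrating from $b$ in Case 1, and from $a_2$ in Case 2, gives $\delta f_A(S)=W(S)\pi_{\le k-2}(\delta)$. Let $q_i=c\delta^i/i!$ for $0\le i<k$, and let $q_k=\int_0^Sf_C$. By \eqref{eqFlow} at $t=S$,
\begin{equation}\label{eqq}
c\,\cG(a)=\sum_{i\le k}q_i=s,\qquad\sum_{i<k}iq_i=\delta f_A(S).
\end{equation}

\subsection{Building mantles}
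Choose $b,\delta$ for the limits $\xi,\tau$ by Lemma~\ref{LemOnto}. Fix a small $\theta>0$ and let $n'=(1-\theta)n$. Constants in $O(\cdot)$ below do not depend on $\theta$.

Set aside a fixed \emph{reserve} of $\lfloor\theta(n-x)\rfloor$ vertices outside $[x]$. They are light and carry $\varrho$ stubs in total, at most $k-1$ each, where $\varrho$ is chosen below. Among the other vertices outside $[x]$ choose, for each $i<k$, a set of $\lfloor q_in'\rfloor$ light vertices with $i$ stubs each. All remaining vertices, including those of $[x]$, are heavy and have no stubs.

Each step creates an edge from the first free stub of the \emph{current} vertex. This vertex stays current until its stubs are used up, and is then replaced by the least vertex with a free stub. There are three kinds of step.
\begin{itemize}
\item[$A$:] Join the stub to another free stub.
\item[$B$:] Join it to a heavy vertex, which stays heavy.
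\item[$C$:] Join it to a heavy vertex outside $[x]$, which becomes light and receives $k-1$ stubs.
\end{itemize}
We forbid loops and repeated edges. Earlier current vertices are light and have no free stubs, so this excludes at most $k^2$ options per step. Every edge has an end outside $[x]$ that meets at most $k-2$ later edges. So the result is a simple $x$-peelable graph.

Let $T'=\lfloor(n'/\delta)\int_{\theta^2}^Sa\rfloor$ and define $t_i$ by $(n'/\delta)\int_{t_i}^Sa=i$. Consider a random word of length $T'$ with independent letters, in which letter $i$ equals $\mathsf X\in\{A,B,C\}$ with probability $\delta f_{\mathsf X}(t_i)/a(t_i)$. Give these three letters the weights $a(t_i)f_A(t_i)$, $f_B(t_i)$ and $1/(k-1)!$, and give a word the product of the weights of its letters.

Call a word \emph{good} if, uniformly in $i$ and $\mathsf X$, its first $i$ letters include $n'\int_{t_i}^Sf_{\mathsf X}+o(n)$ copies of $\mathsf X$. The random word is good with probability $1-o(1)$. For fixed $\theta$ the logarithms of the ratios of weight to probability are bounded, so their sum is concentrated too. Hence the good words have total weight at least $\exp(nZ_1-O(\theta n))$, where
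\[
Z_1=\int_0^S\Bigl(f_A\ln\frac{a^2}\delta+f_B\ln\frac a\delta+f_C\ln\frac a{(k-1)!\,\delta f_C}\Bigr).
\]
The integrand is bounded because $f_A,f_B,f_C\le a/\delta$.

Perform the steps prescribed by a good word, and then use up all remaining stubs by $B$-steps. By \eqref{eqFlow} and \eqref{eqq}, there are $n'a(t_i)f_A(t_i)+\varrho+o(n)$ free stubs after step $i\le T'$. The final number of edges is $\varrho$ plus a quantity $(1-\theta)\tau n+O(\theta^2n)$ that depends only on the word. So some $\varrho=\theta\tau n+O(\theta^2n)$ gives exactly $T$ edges. This value fits into the reserve because $0<\tau<(k-1)s$.

We now count the options.
\begin{itemize}
\item The initial sets can be chosen in $\exp(n'(s\ln s-\sum_{i\le k}q_i\ln q_i)+o(n))$ ways.
\item An $A$-step $i\le T'$ has at least $n'a(t_i)f_A(t_i)$ options, and a $B$-step $i\le T'$ has at least $(1-o(1))n'f_B(t_i)$.
\item Over the $C$-steps the number of heavy vertices outside $[x]$ falls, one at a time, from $q_kn'+o(n)$ to $n'\int_0^{\theta^2}f_C+o(n)$. The latter number is $\Omega(\theta^{2k}n)$ and $O(\theta^2n)$. Apart from a factor $n'$ each, these steps contribute at least $\exp(n'(q_k\ln q_k-q_k)-o(n))$.
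\item Each of the last $T-T'=O(\theta n)$ steps has $\Omega(\theta^{2k}n)$ options.
\end{itemize}

It remains to bound the number of runs that produce a given graph. There are $\eul^{O(\theta n)}$ possibilities for the final set of heavy vertices. Given this set, the initially light vertices are the other vertices of degree below $k$. Each remaining vertex becomes light exactly when $k-1$ of its edges are yet to be created. So the run, including its word, is determined once we choose a bijection between stubs and future edges at each vertex as it becomes light. This gives a factor $i!$ for each initial vertex with $i$ stubs. It also gives a factor $(k-1)!$ for each $C$-step, for which the weights already account. Altogether,
\[
M(x,T)\ge n^T\exp\bigl(n(Z_0+Z_1)-O(n\theta\ln(1/\theta))\bigr),\qquad Z_0=s\ln s-q_k-\sum_{i<k}q_i\ln(i!\,q_i).
\]

By \eqref{eqq}, $Z_0=s\ln s-q_k-(s-q_k)\ln c-\delta f_A(S)\ln\delta$. To evaluate $Z_1$ we use $(k-1)!f_C=c\,\eul^{S-t}a^{k-1}$, then \eqref{eqFlow}, $f_Aa'=f_A$ and integration by parts:
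\begin{align*}
Z_1&=\int_0^S(af_A)'\ln a-\int_0^S(\ln c+S-t)f_C-\tau\ln\delta\\
&=\delta f_A(S)\ln\delta-\int_0^S(f_A+f_B-\xi)-q_k\ln c-\tau\ln\delta .
\end{align*}
Since $\int_0^S(f_A+f_B)=\tau-q_k$, we arrive at
\[
Z_0+Z_1=s\ln(s/c)+\xi S-\tau\ln(\eul\delta)=s\ln\cG(a)+\xi S+\tau\ln\frac\tau{\eul U(a)} .
\]
Letting $\theta\to0$ proves the lower bound. Comparison with Lemma~\ref{LemUpper} shows that our profile attains the infimum in \eqref{eqVar}.

If $\xi=0$, then $b=0$ and $\Gamma(b^+)=d_k$. In Case 1 we would have $2\tau=\delta\le d_k$, so $d=2\tau>d_k$ forces Case 2. By \eqref{eqU}, the equations of Theorem~\ref{ThmLD}(ii) for $a=a_2$ say precisely that $\delta=\Gamma(a_2)$ and $\tau=d/2$. Finally $1/c=\delta\eul^\delta\pi_{k-2}(a_2)$, which gives the stated value of $\Phi^*(0,d/2)$. \qed

\section{Proof of Corollary~\ref{CorGauss}}\label{SecGauss}

The function $\hat\beta=(k-1)\pi_{k-1}(\lambda)/\pi_{\ge k-1}(\lambda)$ has negative derivative, since its reciprocal is a power series with positive coefficients. Also
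\[
(\ln\hat d)'=(1-\hat\beta)/\lambda,\qquad(\ln\hat\beta)'=(k-1-\lambda-\hat\beta)/\lambda .
\]
As $\lambda_k$ minimises $\hat d$, we get $\hat\beta(\lambda_k)=1$ and $\hat\beta'(\lambda_k)=-c_k$. So $1-\hat\beta=\Theta(\lambda-\lambda_k)$ for bounded $\lambda>\lambda_k$. These facts also turn \eqref{eqGauss} into \eqref{eqWindow}.

Fix $\lambda\ge\lambda_k$ and perturb the typical point to $\xi=\hat\xi\eul^\rho$, $\upsilon=\hat\upsilon\eul^\rho$, $d=\hat d\eul^u$. This does not change $\lambda$. In the following computation coefficients are evaluated at the typical point, and we omit the hats. Write the perturbed solution of \eqref{eqStat} as $(\lambda\eul^{b_1},d\eul^{\delta_1})$, and let $g=\beta-dV$ and $c=(1-p)\xi/(ps)$. The linearisation of \eqref{eqStat} is
\[
b_1-\delta_1=c\rho+gb_1,\qquad u-p^2\rho=(1+p^2)\delta_1-2p^2b_1 .
\]
By \eqref{eqXi} we have $\Xi^2>0$, also at $\lambda=\lambda_k$. So the system has a unique solution, with
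\[
b_1=\frac{d(1+p^2)}{2\Xi^2}\Bigl(\frac{u+\rho}{1+p^2}-(1-c)\rho\Bigr),\qquad 1-c=\frac{p-\xi}{ps}.
\]
The implicit function theorem yields a smooth solution of \eqref{eqStat}, uniformly for $\lambda$ in compact subsets of $[\lambda_k,\infty)$. Under the assumptions of the corollary this solution has $b>k-2$ and $\eta=1-\beta\sim1-\hat\beta$. So Theorem~\ref{ThmTwo} applies.

Regard $J-\Phi$ as a function of $(\xi,\upsilon,\tau)$, with $d=2(\upsilon+\tau)$. The expression for $J$ is stationary in $\lambda$, and that for $\Phi$ is stationary in $(b,\delta)$. Hence the gradient of $J-\Phi$ at a general point is
\[
\Bigl(\ln\frac{\xi E_{k-1}(b)}{s\,\eul^\lambda\pi_{\ge k}(\lambda)},\ \ln\frac{\lambda^2}{2\upsilon d},\ \ln\frac\delta d\Bigr).
\]
Both $J-\Phi$ and its gradient vanish at the typical point. To first order the displacement is $(\xi\rho,\,dp^2\rho/2,\,d(u-p^2\rho)/2)$. Pairing it with the first-order change of the gradient, we find that up to $O(|\rho|^3+|u|^3)$,
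\[
2(J-\Phi)=\frac{\xi\rho}s\bigl(\rho+\lambda(1-p)b_1\bigr)-\frac{dp^2}2\rho(\rho+u)+\frac d2(u-p^2\rho)(\delta_1-u)=Q_\lambda(\rho,u).
\]

Using $\xi^2\sigma_1^2=\lambda p\,(\xi(1+\beta)-\lambda(p-\xi))$ and $d-\Xi^2=d(1+p^2)(1+g)/2$, we compute
\[
\det Q_\lambda=\frac{\lambda^2}{4s\Xi^2}\Bigl(\xi(1+g)-\frac{d(p-\xi)^2}s\Bigr)=\frac{d\xi^2\sigma_1^2}{4s\Xi^2}>0 .
\]
In particular $1+g>0$. So the coefficient $\lambda^2(1+g)/(4\Xi^2)$ of $u^2$ is positive, and $Q_\lambda$ is positive definite. At the typical point $\lambda\pi_{\ge k-2}(\lambda)/\pi_{\ge k-1}(\lambda)=\lambda+\beta$, so the terms involving $\chi$ in Theorem~\ref{ThmTwo} cancel. This proves \eqref{eqGauss}.

For the last assertion we may assume that $d$ converges and that $\sqrt n(d-d_k)\to\theta\in(-\infty,\infty]$. For given $d$, the map $(\xi,\upsilon)\mapsto(\rho,u)$ takes the region $\lambda>\lambda_k$ bijectively onto the half-plane $u<\ln(d/d_k)$. Its Jacobian has absolute value $2(1-\hat\beta)/(\xi^2\sigma_1^2)$, because the mean of $\Po_{\ge k}(\lambda)$ has derivative $\sigma_1^2/\lambda$. Sums of \eqref{eqGauss} are therefore Riemann sums for the centred normal density with covariance $Q_\lambda^{-1}$, in the variables $\sqrt n(\rho,u)$.

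Exhaust the rescaled half-plane by compact sets. If $\theta=\infty$, the total mass tends to $1$ and we are done. Otherwise it tends to $\pr[\mathsf N\le c'\theta]$, where $\mathsf N$ is standard normal and $c'>0$ depends only on $k$. By~\cite[Theorem~1.3(ii)]{JL2}, $\pr[X>0]\to\pr[\mathsf N\le c''\theta]$ for a constant $c''=c''(k)>0$. Thus $c'\theta\le c''\theta$ for every real $\theta$, which forces $c'=c''$. \qed

\end{document}
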